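\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Riemann surfaces of genus $p+1$]{A short classification of the Riemann surfaces of genus $p+1$ with an automorphism of prime order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For primes $p\ge 7$ and integers $\rho\ge 3$, Izquierdo, Jones and Reyes-Carocca determined the compact Riemann surfaces of genus $p+1$ with a group of $\rho p$ automorphisms. We give a short, elementary proof of their theorem, including the enumeration of the surfaces and their full automorphism groups. The infinite families come from the solutions of $sm+\varepsilon=6$ with $0\le\varepsilon\le 2$, and the exceptional groups from a count of involutions. No classification of group actions or of permutation groups is used.
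\end{abstract}

\maketitle

\section{Introduction}

By Hurwitz's theorem, a compact Riemann surface $\cS$ of genus $g\ge 2$ has at most $84(g-1)$ automorphisms. When $g-1$ is a prime $p$ one can say exactly which groups of order $\rho p$ act. Extending work of Accola~\cite{Acc}, Belolipetsky and Jones~\cite{BJ} did this for $\rho>6$ and large $p$, and Conder, \v Sir\'a\v n and Tucker~\cite{CST} solved the corresponding problem for orientably regular maps. Reyes-Carocca~\cite{Rey} treated $\rho=4$, and Izquierdo and Reyes-Carocca~\cite{IR} treated $\rho=3,5,6$. The classification for integers $\rho$ was completed by Izquierdo, Jones and Reyes-Carocca~\cite{IJR}. Our purpose is to give a simpler proof of their main theorem.

To state it, let $G_{p,r}$, for $r$ dividing $p-1$, be the group of maps $z\mapsto \eta z+c$ of $\F_p$ with $\eta^r=1$. It has order $pr$, and $G_{p,2}$ is the dihedral group $D_p$. An action of $G$ on $\cS$ has \emph{signature} $(m_1,\ldots,m_k)$ if $\cS/G$ is a sphere and $\cS\to\cS/G$ has $k$ branch points, of orders (or \emph{periods}) $m_i$. We write $m^{[r]}$ for $r$ periods equal to $m$. A \emph{chiral pair} consists of two non-isomorphic surfaces which are mirror images of each other.

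\begin{theo}[{\cite[Theorem 1]{IJR}}]\label{main}
Let $p\ge 7$ be prime, let $\cS$ be a compact Riemann surface of genus $p+1$, and let $A=\Aut\cS$.

\smallskip\noindent{\rm(a)} Every subgroup $G\le A$ of order $\rho p$, with $\rho\ge3$ an integer, appears with its signature $\sigma$ in the following table. Conversely, each entry occurs on some $\cS$ whenever $p$ satisfies the stated condition.
\[
\begin{array}{lclll}
\text{\rm case}&\rho&\sigma&G&\text{\rm condition}\\ \hline
{\rm(i)}&12&(2,6,6)&G_{p,6}\times C_2&p\equiv1 \bmod 3\\
{\rm(ii)}&10&(2,5,10)&G_{p,10}&p\equiv1 \bmod 5\\
{\rm(iii)}&8&(2,8,8)&G_{p,8}&p\equiv1 \bmod 8\\
{\rm(iv)}&6&(3,6,6)&G_{p,6}\ \text{\rm or}\ G_{p,3}\times C_2&p\equiv1 \bmod 3\\
{\rm(v)}&6&(2,2,3,3)&G_{p,6}&p\equiv1 \bmod 3\\
{\rm(vi)}&5&(5,5,5)&G_{p,5}&p\equiv1 \bmod 5\\
{\rm(vii)}&4&(2,2,4,4)&G_{p,4}&p\equiv1 \bmod 4\\
{\rm(viii)}&4&(2^{[5]})&G_{p,2}\times C_2\cong D_{2p}&\text{\rm none}\\
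{\rm(ix)}&3&(3^{[4]})&G_{p,3}&p\equiv1 \bmod 3\\
{\rm(x)}&84&(2,3,7)&PSL_2(13)&p=13\\
{\rm(xi)}&48&(2,3,8)&PGL_2(7)&p=7\\
{\rm(xii)}&24&(3,3,4)&PSL_2(7)&p=7
\end{array}
\]

\noindent{\rm(b)} For each admissible $p$ the surfaces are as follows.
\begin{itemize}
\item Cases {\rm(i)} and {\rm(iv)} share one chiral pair $\cS_1,\overline{\cS}_1$, and both groups in {\rm(iv)} act on each of them.
\item Cases {\rm(ii)} and {\rm(vi)} share two chiral pairs.
\item Case {\rm(iii)} has one chiral pair $\cS_3,\overline{\cS}_3$.
\item Cases {\rm(v)} and {\rm(ix)} share an infinite family of real dimension $2$, the group in {\rm(ix)} having index $2$ in the group in {\rm(v)}.
\item Cases {\rm(vii)} and {\rm(viii)} have infinite families of real dimensions $2$ and $4$.
\item Case {\rm(x)} has three surfaces, and cases {\rm(xi)} and {\rm(xii)} share two.
\end{itemize}

\noindent{\rm(c)} In cases {\rm(i), (ii), (iii), (x)} and {\rm(xi)} we have $A=G$. In cases {\rm(iv), (vi)} and {\rm(xii)}, $A$ is the group in {\rm(i), (ii)} and {\rm(xi)} respectively. In cases {\rm(v), (vii)} and {\rm(viii)} we have $A=G$ except for the following surfaces, all of which belong to the families indicated:
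\begin{itemize}
\item in {\rm(v)}, the pair $\cS_1,\overline{\cS}_1$, the two surfaces in {\rm(xi)} if $p=7$, and the three surfaces in {\rm(x)} if $p=13$;
\item in {\rm(vii)}, the pair $\cS_3,\overline{\cS}_3$ if $p\equiv 1\bmod 8$;
\item in {\rm(viii)}, the pair $\cS_1,\overline{\cS}_1$ if $p\equiv 1\bmod 3$.
\end{itemize}
In case {\rm(ix)}, $A$ is as in case {\rm(v)}.
\end{theo}

We have corrected one misprint. Part (c) in the arXiv version of~\cite{IJR} places the group of case (ix) inside $G_{p,3}\times C_2$. This should be $G_{p,6}$, as in part (b) and in the proof given there.

The proof in~\cite{IJR} starts from a list of more than seventy signatures. For most primes it then uses Broughton's table of actions in genus $2$~\cite{Bro}, decompositions of homology characters, and Singerman's list of inclusions between Fuchsian groups~\cite{Sin}. The other primes require a case analysis from~\cite{BJ}, the list of doubly transitive groups of degree $12$ and, for $p=7$, further case arguments or computer-generated lists.

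We avoid all of these by determining $A$ first and its subgroups afterwards. A subgroup $P\le A$ of order $p$ has a quotient $\cS/P$ of genus $2$, whose hyperelliptic involution always lifts to $\cS$ and inverts $P$. This extra automorphism is used twice. It reduces the description of the normaliser of $P$ to that of a rotation of the sphere preserving six points. When $P$ is not normal, it also supplies enough involutions to force $p=7$ or $13$ and to identify $A$.

Several ingredients are known. The passage to genus $2$, the use of differentials there, and the labelling of surfaces by eigenvalues on $P$ are in~\cite{BJ}. Lemma~\ref{lift} is a uniform version of calculations in~\cite{BJ,IR}. The lifting of the hyperelliptic involution is classical, see~\cite{Rie} or~\cite[\S2]{LO}, and the resulting family of actions of $D_p$ is studied in~\cite{IRR}. Our recognition of the projective groups is in the style of Frobenius (see~\cite{Mon}) and Zassenhaus~\cite{Zas}. Counting their generating pairs by traces is Macbeath's method~\cite{Mac}, by which he found the three surfaces in case (x).

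\section{Preliminaries}

We use only textbook results, which we now state; see~\cite{FK,Mir} for Riemann surfaces and~\cite{Rob} for groups.

\subsection{Group actions}\label{actions}
Let a finite group $G$ act faithfully on a surface $\cS$ of genus $g$, with quotient of genus $\gamma$ and periods $m_1,\ldots,m_k$. Point stabilisers are cyclic, and the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\frac{2(g-1)}{|G|}=2\gamma-2+\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr).
\end{equation}
If $\gamma=0$, standard loops around the branch points give a \emph{generating vector} $(g_1,\ldots,g_k)$. Its entries generate $G$ and have product $1$, and $g_i$ is a rotation through $2\pi/m_i$ about a point over the $i$th branch point. Conversely, by Riemann's existence theorem, generators with product $1$, together with a choice of branch points and loops, determine such an action. The surface is unchanged if we apply an automorphism of $G$ to the vector, or a M\"obius transformation to the sphere. We need three consequences.

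\begin{itemize}
\item[(A)] If $\gamma=0$ then $G$ is generated by point stabilisers.
\item[(B)] A generating vector with $k=3$ determines a single surface. If $k>3$ and $g\ge2$, the surfaces with a given group and signature, if there are any, form a family of real dimension $2k-6$. Indeed, the branch points have $k-3$ complex moduli, each choice gives finitely many surfaces, and each surface arises from finitely many choices.
\item[(C)] Let $G_0$ have index $2$ in $G$ and contain all but two of the $g_i$. Then $\cS/G_0\to\cS/G$ has two branch points, so $\cS/G_0$ is a sphere. The signature of $G_0$ is obtained by halving the two corresponding periods, repeating each of the others twice, and discarding any period $1$.
\end{itemize}

\subsection{Surfaces of genus $2$}
A surface $\cT$ of genus $2$ has a unique involution $h$ with six fixed points, the \emph{hyperelliptic involution}. It is central in $\Aut\cT$ and acts as $-1$ on $H_1(\cT;\mathbb Z)$. The quotient $\cT/\langle h\rangle$ is a sphere, and the divisor of each non-zero holomorphic $1$-form on $\cT$ is a fibre of $\cT\to\cT/\langle h\rangle$.

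\subsection{Finite groups}\label{groups}
Besides Sylow's theorems we use two facts. A normal Sylow subgroup has a complement, and all its complements are conjugate (Schur--Zassenhaus). In a group of squarefree order, the Sylow subgroup for the largest prime divisor is normal (see~\cite[\S10.1]{Rob}).

\section{Signatures}

The only list of signatures we need is the familiar one near the Hurwitz bound.

\begin{lemma}\label{top}
If $g\ge2$ and $\rho=|G|/(g-1)$ is an integer greater than $24$, then $\rho=30,36,40,48$ or $84$. The last two values correspond to the signatures $(2,3,8)$ and $(2,3,7)$.
\end{lemma}

\begin{proof}
The right side of~\eqref{RH} is positive and less than $1/12$. When positive it is at least $1/6$ unless $\gamma=0$ and $k=3$. It increases with each period, and is at least $1/12$ for $(3,3,4)$, $(2,5,5)$, $(2,4,6)$ and $(2,3,12)$. This leaves $(2,4,5)$, with $\rho=40$, and $(2,3,7),\ldots,(2,3,11)$, with $\rho=84,48,36,30,132/5$.
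\end{proof}

\section{Normal structure}

From now on $\cS$ has genus $p+1$ with $p\ge7$ prime, and $P$ is a subgroup of order $p$ in $A=\Aut\cS$. Put $\cT=\cS/P$ and $N=N_A(P)$, so that $N/P\le\Aut\cT$. Define $\lambda:N/P\to\F_p^*$ by $xcx^{-1}=c^{\lambda(x)}$ for $x\in N$ and $c\in P$.

\begin{lemma}\label{free}
{\rm(a)} The group $P$ acts freely, $\cT$ has genus $2$, and $P$ is a Sylow subgroup of $A$.

{\rm(b)} The hyperelliptic involution $h$ of $\cT$ lies in $N/P$, and $\lambda(h)=-1$.
\end{lemma}

\begin{proof}
(a) If $P$ has $f$ fixed points and $\cT$ has genus $\gamma$, then~\eqref{RH} gives $f(p-1)=p(4-2\gamma)$. Thus $p-1\ge6$ divides $4-2\gamma\in\{0,2,4\}$, so $\gamma=2$ and $f=0$. This applies to every subgroup of order $p$, so point stabilisers in $A$ have order prime to $p$. A subgroup of order $p^2$ would therefore act freely, which is impossible since $p^2$ does not divide the Euler characteristic $-2p$.

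(b) The unbranched covering $\cS\to\cT$ is defined by an epimorphism $H_1(\cT;\mathbb Z)\to P$. Since $h$ acts on homology as $-1$, it preserves the kernel. It therefore lifts to an automorphism of $\cS$ which normalises and inverts $P$.
\end{proof}

Call a group $G$ \emph{basic} if $P\le G\le N$ and $h\in G/P$. In particular, $N$ is basic.

\begin{lemma}\label{cyclic}
If $G$ is basic and $Q=G/P$, then $Q/\langle h\rangle$ is cyclic.
\end{lemma}

\begin{proof}
The centraliser $C=C_G(P)$ has the form $P\times Z$ with $|Z|$ prime to $p$. Its point stabilisers have order prime to $p$, so they all lie in $Z$. By (A), $\cS/C$ has positive genus. The group $G/C\cong\lambda(Q)$ is cyclic, so it has an eigenvector among the holomorphic $1$-forms on $\cS/C$. Pulling this back to $\cT$ gives a non-zero holomorphic $1$-form with $Q$-invariant divisor. Hence $Q/\langle h\rangle$, which acts faithfully on the sphere $\cT/\langle h\rangle$, fixes a point of it, and so is cyclic.
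\end{proof}

The next lemma tells us when an action in genus $2$ can be lifted.

\begin{lemma}\label{lift}
Let $(q_1,\ldots,q_k)$ be a generating vector of a group $Q$ of order prime to $p$. Let $\lambda:Q\to\F_p^*$ be a non-trivial homomorphism, let $G=\F_p\rtimes_\lambda Q$, and let $\ell$ be the number of $i$ with $\lambda(q_i)\ne1$. The vector lifts to a generating vector of $G$ with the same periods if and only if $\ell\ge3$. If $\ell=3$ the lift is unique up to automorphisms of $G$.
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda(q_i)$, and multiply in $G$ by $(c,q)(c',q')=(c+\lambda(q)c',qq')$. The element $(c_i,q_i)$ has the same order as $q_i$ if and only if $\lambda_i\ne1$ or $c_i=0$. The product of these elements is $1$ if and only if $\sum_i\lambda_1\cdots\lambda_{i-1}c_i=0$. So the tuples $(c_i)$ giving the correct orders and product form a vector space $W$ of dimension $\ell-1$.

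A lift fails to generate $G$ exactly when it lies in a complement to $\F_p$, that is, in a conjugate of $Q$. This means that $c_i=(1-\lambda_i)c$ for some $c$ and all $i$, and these tuples form a line $W_0\subseteq W$. Thus generating lifts exist if and only if $\ell\ge3$. Conjugation by $\F_p$ translates $W$ by the elements of $W_0$, and the automorphisms $(c,q)\mapsto(\kappa c,q)$ multiply it by the non-zero scalars $\kappa$. If $\dim W=2$, the group generated by these operations is transitive on $W\setminus W_0$.
\end{proof}

\section{Proof of Theorem~\ref{main} for subgroups of $N$}

\subsection{The basic groups}
Let $G$ be basic and $Q=G/P$, so that $G\cong\F_p\rtimes_\lambda Q$. Since $P$ acts freely, a generating vector for $G$ on $\cS$ maps to one for $Q$ on $\cT$, with the same periods.

By Lemma~\ref{cyclic} we can choose a coordinate on $\cT/\langle h\rangle$ in which $Q/\langle h\rangle$ is the group of rotations of some order $m$ about $0$ and $\infty$. Thus $|G|=2mp$. The six branch points of $\cT\to\cT/\langle h\rangle$ consist of $s$ orbits of length $m$, together with $\varepsilon$ of the points $0,\infty$. Hence
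\begin{equation}\label{six}
sm+\varepsilon=6,\qquad 0\le\varepsilon\le2 .
\end{equation}
If $m=1$ we choose the coordinate so that $\varepsilon=0$, and we ignore periods equal to $1$. If $\varepsilon=1$ we choose it so that $\infty$ is the branch point.

Each of the $s$ orbits contributes a period $2$, with entry $h$ in the generating vector of $Q$. If $0$ is a branch point, then $Q$ fixes the point above it, so $Q$ is cyclic and the period there is $2m$. Otherwise $h$ transposes the two points above $0$, their stabiliser is a complement to $\langle h\rangle$, and the period is $m$. The same applies to $\infty$. Thus $Q$ is abelian, and its generating vector is
\begin{equation}\label{vector}
(\underbrace{h,\ldots,h}_{s},a,b),\qquad b=a^{-1}h^s,\qquad
a^m=\begin{cases}h&\text{if }\varepsilon=2,\\ 1&\text{if }\varepsilon\le 1.\end{cases}
\end{equation}
Put $u=\lambda(a)$, $v=\lambda(b)=(-1)^su^{-1}$ and $e=|\lambda(Q)|=|\langle -1,u\rangle|$.

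\begin{prop}\label{basic}
Every basic group is described by a row of the following table. Each row occurs if and only if $e$ divides $p-1$, and it then occurs with every $u\in\F_p^*$ of the stated order.
\[
\begin{array}{lcccllccl}
\text{\rm case}&m&s&\varepsilon&\sigma&Q&\text{\rm order of }u&e&G\\ \hline
{\rm(i)}&6&1&0&(2,6,6)&C_6\times C_2&3\text{ \rm or }6&6&G_{p,6}\times C_2\\
{\rm(ii)}&5&1&1&(2,5,10)&C_{10}&5&10&G_{p,10}\\
{\rm(iii)}&4&1&2&(2,8,8)&C_8&8&8&G_{p,8}\\
{\rm(v)}&3&2&0&(2,2,3,3)&C_6&3&6&G_{p,6}\\
{\rm(vii)}&2&2&2&(2,2,4,4)&C_4&4&4&G_{p,4}\\
{\rm(viii)}&2&3&0&(2^{[5]})&C_2\times C_2&1\text{ \rm or }2&2&G_{p,2}\times C_2\\
{\rm(o)}&1&6&0&(2^{[6]})&C_2&1&2&G_{p,2}
\end{array}
\]
\end{prop}

\begin{proof}
The rows are the solutions of~\eqref{six}, and $\sigma$ and $Q$ are as just described. By~\eqref{vector}, $u^m=-1$ if $\varepsilon=2$, and $u^m=1$ otherwise. The condition $\ell\ge3$ of Lemma~\ref{lift} is automatic if $s\ge3$. It says that $u\ne1$ if $s=2$, and that $u\ne\pm1$ if $s=1$. This gives the order of $u$, and hence $e$, which must divide $p-1$. The map $\lambda$ is injective on $Q$ except in rows (i) and (viii), where its kernel is a direct factor $C_2$. This gives $G$.

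Conversely, take a row and an element $u$ of the stated order. Define an abelian group $Q=\langle a,h\rangle$ of order $2m$ by $h^2=1$ and~\eqref{vector}, and put $\lambda(a)=u$, $\lambda(h)=-1$. By Lemma~\ref{lift} the vector~\eqref{vector} lifts to $G=\F_p\rtimes_\lambda Q$. So $G$ acts with signature $\sigma$ on a surface $\cS$, and~\eqref{RH} gives $2(g-1)=p(sm+\varepsilon-4)=2p$. Finally $h$ fixes $sm+\varepsilon=6$ points of $\cS/\F_p$, so $G$ is basic.
\end{proof}

\subsection{The remaining subgroups}

\begin{prop}\label{half}
The non-basic groups $G$ with $P\le G\le N$ and $|G:P|\ge3$ are those in cases {\rm(iv), (vi)} and {\rm(ix)}. They have index $2$ in basic groups in cases {\rm(i), (ii)} and {\rm(v)} respectively. Each of these basic groups contains such a subgroup, and in case {\rm(i)} it contains both groups in {\rm(iv)}.
\end{prop}

\begin{proof}
Adjoining a lift of $h$ to $G$ gives a basic group with $Q=G/P\times\langle h\rangle$. So we need the complements to $\langle h\rangle$ in the rows with $m\ge3$. In row (iii) there are none. In rows (ii) and (v) the only one is $\langle a\rangle$, giving $G_{p,5}$ and $G_{p,3}$. In row (i) there are two, $\langle a\rangle$ and $\langle b\rangle$. Since $u$ and $v$ have orders $6$ and $3$ in some order, these give $G_{p,6}$ and $G_{p,3}\times C_2$.

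In each case exactly two entries of~\eqref{vector} lie outside the complement. They are $h,b$ in row (ii), $h,h$ in row (v), and $h$ with one of $a,b$ in row (i). By (C) the signatures are $(5,5,5)$, $(3^{[4]})$ and $(3,6,6)$.
\end{proof}

\subsection{Counting the surfaces}

\begin{prop}\label{count}
In cases {\rm(i), (ii)} and {\rm(iii)} we have $G=N$, and the surfaces form one, two and one chiral pairs respectively.
\end{prop}

\begin{proof}
Since $N$ is basic we have $|N:P|\le12$, whereas $|G:P|\ge8$, so $G=N$. In each row there are four values of $u$, and $v=-u^{-1}$. By Lemma~\ref{lift} and (B), each value determines a single surface $\cS(u)$.

By Sylow's theorem $N$ is unique up to conjugacy in $A$. Hence the period and the value of $\lambda$ attached to each of the three branch points are invariants of the surface. In case (ii) the periods are distinct, so $u$ is an invariant and there are four surfaces. In cases (i) and (iii) the last two periods are equal, so $\{u,v\}$ is an invariant, and interchanging these two branch points shows that $\cS(u)\cong\cS(v)$. Here $u\ne v$ because $u^2\ne-1$, so there are two surfaces.

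Reversing the orientation inverts all rotations, so the mirror image of $\cS(u)$ is $\cS(u^{-1})$. It is not isomorphic to $\cS(u)$, since $u^{-1}$ is neither $u$ nor $v$.
\end{proof}

\section{Exceptional actions}

\begin{prop}\label{except}
If $P$ is not normal in $A$, then $A$ has $p+1$ Sylow $p$-subgroups, $N$ is in case {\rm(v)}, and $A$ is in case {\rm(x)} or {\rm(xi)}.
\end{prop}

\begin{proof}
Let $m$ and $e$ be the parameters of the basic group $N$, and let $n=|A:N|>1$. Then $n\equiv1\bmod p$ and $|A|=\rho p$ with $\rho=2mn$.

\smallskip\noindent\emph{Step 1: $n=p+1$.} Otherwise $n\ge2p+1\ge15$, so by Lemma~\ref{top} $n$ divides $\rho/2\in\{15,18,20,24,42\}$. Then $n-1\in\{14,17,19,20,23,41\}$. Since $n-1$ is a proper multiple of $p$, we get $p=7$, $n=15$ and $|A|=210$. But a group of order $210$ has a normal Sylow $7$-subgroup, by \S\ref{groups}.

\smallskip\noindent\emph{Step 2: $N$ is in case {\rm(v)}, and $p=7$ or $13$.} Let $\overline A$ be the transitive group induced by $A$ on its $p+1$ Sylow $p$-subgroups. Label $P$ by $\infty$. The other $p$ are permuted regularly by $P$, so we can label them by $\F_p$ with $P$ acting by translations. Each $x\in N$ then acts as $z\mapsto\lambda(x)z+c$ for some $c$. Thus $\overline A$ is doubly transitive, and its subgroup fixing $0$ and $\infty$ is the cyclic group $H=\lambda(N/P)$ of \emph{even} order $e$, acting by multiplication. Consequently only the identity of $\overline A$ fixes three points, and each pair of points is fixed pointwise by exactly one involution.

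Let $t$ be the involution $z\mapsto-z$. For each of the $(p-1)/2$ pairs $\{z,-z\}$ in $\F_p^*$, let $w_z$ be the involution fixing $z$ and $-z$. By uniqueness $tw_zt=w_z$, so $w_z$ preserves the set $\{0,\infty\}$ of fixed points of $t$. Having no third fixed point, it transposes $0$ and $\infty$. The $w_z$ are distinct and lie in one coset of $H$, so
\[
p\le 2e+1 .
\]
Since $p\ge7$ and $e$ divides $p-1$, this excludes $e=2$ and $e=4$. Hurwitz's bound $2m(p+1)\le84$ excludes rows (i), (ii) and (iii), in which $p\ge7$, $11$ and $17$ respectively. Only row (v) remains, with $e=6$ and $p=7$ or $13$. In this row $N$ acts faithfully on the $p+1$ points, so $A=\overline A$.

\smallskip\noindent\emph{Step 3: identification of $A$.} We show that $w=w_1$ is the map $z\mapsto1/z$. It normalises $H\cong C_6$, so there is a sign such that $w(\eta z)=\eta^{\pm1}w(z)$ for all $\eta\in H$. The sign is negative, since otherwise $w$ would fix all six points of $H$. Hence the set of $z\in\F_p^*$ with $w(z)=1/z$ is a union of cosets of $H$, and it contains $1$.

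Let $j\in N$ be the map $z\mapsto1-z$. The elements $wjw$ and $jwj$ agree at $0,1$ and $\infty$, so they are equal. Evaluating them at $-1$ gives $w(2)=1-w(2)$, that is, $w(2)=1/2$. For $p=7$ and $13$ we have $\F_p^*=H\cup2H$, so $w(z)=1/z$ for all $z$.

It follows that $A=\langle N,w\rangle$ is a subgroup of $PGL_2(p)$ of order $6p(p+1)$. Its index is $1$ if $p=7$ and $2$ if $p=13$, so $A$ is $PGL_2(7)$ or $PSL_2(13)$. Lemma~\ref{top} gives the signatures.
\end{proof}

\begin{prop}\label{traces}
There are exactly two surfaces in case {\rm(xi)} and three in case {\rm(x)}, and for each of them $A=G$.
\end{prop}

\begin{proof}
Let $(p,\nu,L)$ be $(7,8,PGL_2(7))$ or $(13,7,PSL_2(13))$. An action of $L$ with signature $(2,3,\nu)$ has genus $p+1$ by~\eqref{RH}, and $L$ is then the full automorphism group by Hurwitz's bound. Such actions correspond to generating pairs $x,y$ of $L$ for which $x,y,xy$ have orders $2,3,\nu$.

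We first classify all pairs in $PGL_2(p)$ with these orders. Fix $\omega\in\F_p^*$ of order $3$. After conjugation we may assume that $y(z)=\omega z$. Then $x(\infty)\ne\infty$, since $\nu$ does not divide the order $p(p-1)$ of a point stabiliser. Also $x(\infty)\ne0$, since otherwise $xy$ would be an involution. Conjugating by a diagonal matrix, we may assume that $x(\infty)=1$. As $x$ has trace $0$, we now have
\[
x=\begin{pmatrix}1&-1-d\\1&-1\end{pmatrix},\qquad
y=\begin{pmatrix}\omega&0\\0&1\end{pmatrix},\qquad
\tau:=\frac{\operatorname{tr}(xy)^2}{\det(xy)}=\frac{(\omega-1)^2}{\omega d}=-\frac3d ,
\]
where $d=\det x\ne0$. So $\tau$ determines the pair up to conjugacy, and these matrices realise every $\tau\in\F_p^*$. The order of $xy$ is $\nu$ if and only if the ratio $\xi$ of its eigenvalues is a primitive $\nu$th root of unity, and $\tau=2+\xi+\xi^{-1}$. Since $\nu$ divides $p+1$, all such values of $\tau$ lie in $\F_p^*$. There are two of them for $\nu=8$ and three for $\nu=7$.

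Each of these pairs generates $L$. Indeed $L_0=\langle x,y\rangle$ lies in $L$, since for $p=13$ both $y$ and $xy$ have odd order. It acts with signature $(2,3,\nu)$ on a surface of some genus $g_0$, and $|L_0|=6(p+1)(g_0-1)$ by~\eqref{RH}. As $|L|=6p(p+1)$, either $L_0=L$ or $g_0=2$. In the latter case $L_0$ is the full automorphism group by Hurwitz's bound, so it contains a central involution. But the only involution commuting with $y$ is $z\mapsto-z$, and this does not commute with $x$ because $x(\infty)=1$.

It remains to show that $\tau$ is an invariant of the surface. An isomorphism between two of these surfaces induces an automorphism of $L$ matching their classes of rotations through $2\pi/\nu$. Any automorphism of $L$ permutes the Sylow $p$-subgroups, so it is conjugation by a permutation of $\F_p\cup\{\infty\}$. After composition with an element of $L$, this permutation fixes $\infty$ and normalises the translations, so it is affine. Thus the automorphism is induced by $PGL_2(p)$, and it preserves $\tau$.
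\end{proof}

\section{Completion of the proof of Theorem~\ref{main}}

Let $G\le A$ have order $\rho p$ with $\rho\ge3$, and choose $P\le G$.

\smallskip\noindent\emph{Part} (a). If $P$ is normal in $G$, then Propositions~\ref{basic} and~\ref{half} give cases (i) to (ix), with their congruences and their existence. Otherwise Proposition~\ref{except} applies. Then $G$ has more than one Sylow $p$-subgroup, so it contains all $p+1$ of them, and these generate $PSL_2(p)$. Hence either $G=A$ is in case (x) or (xi), or $G=PSL_2(7)$ has index $2$ in $A=PGL_2(7)$. In the latter case the entry of order $3$ in the generating vector of $A$ lies in $G$, so the other two do not. By (C) the signature is $(3,3,4)$, which is case (xii). These three cases occur by Proposition~\ref{traces}.

\smallskip\noindent\emph{Part} (b). The twelve signatures are distinct, so the signature of $G$ tells us which of the above descriptions applies. By Proposition~\ref{half} and the previous paragraph, cases (iv), (vi), (ix) and (xii) have the same surfaces as cases (i), (ii), (v) and (xi) respectively, with the groups included as stated. Propositions~\ref{count} and~\ref{traces} count the surfaces in the finite cases, and (B) gives the dimensions in the others.

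\smallskip\noindent\emph{Part} (c). In cases (x) and (xi) we have $A=G$ by Proposition~\ref{traces}. In cases (i), (ii) and (iii) we have $G=N$ by Proposition~\ref{count}, and then $N=A$ by Proposition~\ref{except}. By part (b) it remains to consider a basic group $G$ in case (v), (vii) or (viii).

If $P$ is not normal in $A$, then $|N:P|=6$, so $G=N$ is in case (v) and $\cS$ is in case (x) or (xi). Conversely, Proposition~\ref{except} shows that all five surfaces in these two cases belong to family (v).

If $P$ is normal in $A$, then $A$ is basic, with parameters $m$ and $\varepsilon$. By Lemma~\ref{cyclic} it has exactly one basic subgroup for each divisor $m'$ of $m$. For $m'>1$ the rotation groups of orders $m'$ and $m$ have the same two fixed points, so this subgroup has the same value of $\varepsilon$. The table in Proposition~\ref{basic} now shows that the proper inclusions are precisely (v) in (i), (viii) in (i), and (vii) in (iii). This completes the proof. \hfill$\square$

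\section{Closing remarks}

The proof also determines $A$ when the given subgroup has $\rho=1$ or $2$. If $p\ge7$ divides $|A|$, then either $A\cong D_p$ acts with signature $(2^{[6]})$, as in row (o), or $A$ is in one of the cases (i), (ii), (iii), (v), (vii), (viii), (x) and (xi). For $p\le5$ the argument stops at Lemma~\ref{free}(a), since $p-1$ then divides $4$ and $P$ may have fixed points. These primes are discussed separately in~\cite{IJR}.

\end{document}
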